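# A short proof of the Christiansen–Datchev–Yang wave expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen, Datchev and Yang deduce long time expansions of waves from expansions of the cutoff resolvent at zero energy. We prove their theorem with one application of Cauchy's formula and one contour deformation, which crosses no poles. The proof needs neither Stone's formula nor Laplace inversion, and it gives an exact formula for the remainder.

## 1. Introduction

Let $P$ be a self-adjoint operator whose spectrum consists of $[0,\infty)$ and finitely many negative eigenvalues. Put $R(\lambda)=(P-\lambda^2)^{-1}$ and $u(t)=\frac{\sin t\sqrt P}{\sqrt P}f$. The main theorem of Christiansen, Datchev and Yang [CDY, Theorem 2.1] splits the localized wave $\chi u(t)$ into a part $\chi u_d$ from the negative eigenvalues, a series from zero energy, and an exponentially small remainder. It extends results of Vainberg [V, Chapter X].

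**Known proofs.** We know of two methods for proving such expansions.

*Stone's formula* is used in [CDY] and its sequel [CDMY], as in [DZ, Z]. One writes the wave as an integral of $R(\lambda+i0)-R(-\lambda+i0)$ over the real axis and deforms the two terms separately. The initial contour passes through $\lambda=0$, where the resolvent can be as singular as $\lambda^{-2}$. This point needs a separate argument, which is left implicit in [CDY]. For example, an eigenvalue at zero contributes a multiple of $t$ to the wave, but contributes nothing to the integrand at any real $\lambda\ne0$.

*Laplace inversion* is used in [V, IV, LP]. One bounds the growth of $u$, inverts its Laplace transform on a line above all the poles, and moves the line down. For the present theorem this requires resolvent decay above the strip in which it is assumed. It also requires computing the residues at the negative eigenvalues. These give only the growing halves of the hyperbolic sines in $u_d$. The other halves must then be estimated in a norm for which $\chi$ is not assumed bounded.

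**What is new.** We integrate the whole sine along a line that lies above the real axis but *below* the poles coming from the negative eigenvalues:

$$
\chi\big(u(t)-u_d(t)\big)=\frac1{\pi i}\int_{\mathbb R+ic}\sin(t\lambda)\,\chi R(\lambda)f\,d\lambda. \tag{$*$}
$$

This identity is Cauchy's formula in the variable $\lambda^2$. It removes $u_d$ exactly and avoids $\lambda=0$. Moreover, one of the two exponentials in the sine already has the size $e^{-ct}$ required of the remainder.

| Step | Stone | Laplace | Here |
|---|---|---|---|
| Stone's formula or an inversion theorem | yes | yes | no |
| Separate argument at $\lambda=0$ | yes | no | no |
| Residues at eigenvalues, and their correction | no | yes | no |
| Resolvent bounds outside the strip | no | yes | no |
| Deformations of operator-valued integrals | two | one | one |

Formula $(*)$ is an instance of the classical holomorphic functional calculus on a strip or parabola [B, H]. When $P\ge0$ it is equivalent to the Laplace inversion formula. The deformation around the cut is that of [V, CDY]. Our contribution is to start from $(*)$, which makes the other steps in the table unnecessary.

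The complete proof is Section 3. It uses only the spectral theorem, Fubini's theorem, and Cauchy's theorem and formula. Section 4 is independent of the proof. It shows that three details in the wording of [CDY] cannot be taken literally.

## 2. The theorem

Let $P$ be self-adjoint on a Hilbert space $\mathcal H$, and let $\mathcal D^s=(P+i)^{-s}\mathcal H$. Fix a bounded operator $\chi$ on $\mathcal H$ and numbers $p,q\ge0$ and $c_0>0$. Put

$$F(\lambda)=\chi R(\lambda)\chi .$$

Norms, holomorphy and convergence of operators refer to the space of bounded operators $\mathcal D^p\to\mathcal D^q$, in which the proof in [CDY] also takes place. The hypotheses are as follows.

**(1)** The spectrum of $P$ consists of $[0,\infty)$ and finitely many (possibly no) negative eigenvalues $E_\ell$, with orthogonal projections $\Pi_\ell$.

**(2)** $F$ continues holomorphically from $\{\operatorname{Im}\lambda>0,\ \operatorname{Re}\lambda\ne0\}$ to $\{\operatorname{Im}\lambda>-c_0,\ \operatorname{Re}\lambda\ne0\}$.

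**(3)** $\|F(\lambda)\|\to0$ uniformly as $|\operatorname{Re}\lambda|\to\infty$ with $|\operatorname{Im}\lambda|<c_0$. Also, for every $s>-c_0$,
$$\int_{|\sigma|\ge1}\|F(\sigma+is)\|\,d\sigma<\infty .$$

**(4)** There are bounded operators $\chi A_{j,k}\chi:\mathcal D^p\to\mathcal D^q$ and numbers $\nu_j\in\mathbb R$ and $b_{j,k}\in\mathbb C\setminus i[0,\infty)$ such that
$$F(\lambda)=\sum_{j\ge j_0}\sum_{k\in\mathbb Z}\chi A_{j,k}\chi\,\lambda^{\nu_j}\log^k(b_{j,k}\lambda).$$
The series converges absolutely and uniformly on compact subsets of $Q$. Here $Q$ is the punctured square $|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|<c_0$, $\lambda\neq0$, slit along the negative imaginary axis, with the two edges $\arg\lambda=-\frac\pi2$ and $\arg\lambda=\frac{3\pi}2$ attached.

Terms with coefficient zero are omitted, and (4) entails that the others have no poles in $Q$.

Let $\gamma(\delta,c)$ be the path that goes up from $-\delta-ic$ to $-\delta$, along the upper semicircle to $\delta$, and down to $\delta-ic$.

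**Theorem** ([CDY, Theorem 2.1]). *Assume (1)–(4). Let $\chi f=f\in\mathcal D^p$ and $0<c<c_0$, and suppose that $E_\ell<-c^2$ for all $\ell$. Then for all $t\ge0$,*

$$\chi u(t)=\chi u_d(t)+\chi u_z(t)+\chi u_r(t),$$

*where*

$$u_d(t)=\sum_\ell\frac{\sinh(t\sqrt{-E_\ell})}{\sqrt{-E_\ell}}\,\Pi_\ell f,$$

$$\chi u_z(t)=\frac1{2\pi}\sum_{j,k}\chi A_{j,k}\chi f\,\lim_{\delta\to0^+}\int_{\gamma(\delta,c)}e^{-it\lambda}\lambda^{\nu_j}\log^k(b_{j,k}\lambda)\,d\lambda, \tag{2.1}$$

*and*

$$\|\chi u_r(t)\|_{\mathcal D^q}\le Ce^{-ct}\|f\|_{\mathcal D^p},\qquad C=\frac1{2\pi}\sum_\pm\int_{\mathbb R}\|F(\sigma\pm ic)\|\,d\sigma<\infty. \tag{2.2}$$

*The limits in (2.1) are uniform for $t\in[0,\infty)$. For every $r>0$, the series (2.1) multiplied by $e^{-rt}$ converges uniformly on $[0,\infty)$. If the series in (4) converges uniformly near $\lambda=0$, the factor $e^{-rt}$ is not needed.*

**Relation to the wording in [CDY].** We have made three points explicit. In each case the literal alternative makes the theorem false, as Section 4 shows.

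**(a)** [CDY] say that "the convergence" in (2.1) is uniform on $[0,\infty)$. This always holds for the limits in $\delta$, but for the series it needs a proviso such as ours.

**(b)** [CDY] state (4) without the edges of the slit. Their proof uses uniformity up to the edges when it exchanges the sum with the limit $\delta\to0$. Remark 2 proves the version that holds without the edges.

**(c)** [CDY] write the integral in (3) over $\sigma\ge1$ only. Their proof uses both half-lines.

The convergence conditions in (a) and (b) match the form in which low energy expansions are proved, namely "uniformly on sectors near zero" [CD, Theorem 1 and Remark 2]. Both are automatic for a series with no logarithms and finitely many negative exponents.

## 3. Proof

By (2) and (4), $F$ is holomorphic in the strip $|\operatorname{Im}\lambda|<c_0$ slit along $i(-c_0,0]$. Away from $0$ it is continuous up to both edges. Together with (3), this gives $C<\infty$. Fix $t\ge0$, and let $L=\mathbb R+ic$, oriented from left to right.

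**Step 1: Cauchy's formula.** The function $S(z)=\sin(t\sqrt z)/\sqrt z$ is entire. It satisfies $|S(z)|\le e^{ct}|z|^{-1/2}$ in the parabolic region $W=\{|\operatorname{Im}\sqrt z|\le c\}$. As $\lambda$ runs along $L$, the point $z=\lambda^2$ runs clockwise along $\partial W$. Hence, with $\partial W$ oriented counterclockwise,

$$
\frac1{\pi i}\int_L\frac{\sin t\lambda}{x-\lambda^2}\,d\lambda
=\frac1{2\pi i}\int_{\partial W}\frac{S(z)}{z-x}\,dz
=\begin{cases}S(x),&x>-c^2,\\ 0,&x<-c^2.\end{cases} \tag{3.1}
$$

Here we closed the parabola by the chord $\operatorname{Re}z=T$, which has length $O(\sqrt T)$ and contributes $O(1/T)$.

For $x$ in the spectrum of $P$, the points $\pm\sqrt x$ stay at distance at least some $d>0$ from $L$. By Cauchy–Schwarz,

$$\int_L\frac{|d\lambda|}{|\lambda-\sqrt x|\,|\lambda+\sqrt x|}\le\frac\pi d .$$

So for any $g\in\mathcal H$, Fubini's theorem lets us integrate (3.1) against the spectral measure of $P$ for the pair $f,\chi^*g$. The right side gives $\langle\chi(u(t)-u_d(t)),g\rangle$. Since $\chi f=f$ and $g$ is arbitrary, we obtain $(*)$, that is,

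$$
\chi\big(u(t)-u_d(t)\big)=\frac1{2\pi}\int_Le^{-it\lambda}F(\lambda)f\,d\lambda-\frac1{2\pi}\int_Le^{it\lambda}F(\lambda)f\,d\lambda. \tag{3.2}
$$

Both integrals converge absolutely in $\mathcal D^q$, because $C<\infty$.

**Step 2: one deformation.** For $0<r\le c$, let $K_r\subset Q$ be the keyhole that goes from $-ic$ up the left edge of the slit, clockwise around $|\lambda|=r$, and down the right edge to $-ic$.

In the first integral of (3.2), deform $L$ into the two halves of $\mathbb R-ic$ joined by $K_r$. The vertical sides at infinity contribute nothing, by (3). In the second integral, put $\lambda=-\sigma+ic$. This gives

$$\chi\big(u(t)-u_d(t)\big)=\frac1{2\pi}\int_{K_r}e^{-it\lambda}F(\lambda)f\,d\lambda+\chi u_r(t), \tag{3.3}$$

where

$$\chi u_r(t)=\frac{e^{-ct}}{2\pi}\int_{\mathbb R}e^{-it\sigma}\big(F(\sigma-ic)-F(-\sigma+ic)\big)f\,d\sigma. \tag{3.4}$$

The bound (2.2) follows at once.

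**Step 3: termwise integration.** For each term of (2.1), the integrals over $\gamma(\delta,c)$ and over $K_r$ differ by integrals over two segments of length $\delta$ in $\mathbb R-ic$, by Cauchy's theorem. So the limit as $\delta\to0$ exists uniformly in $t\ge0$ and equals the integral over $K_r$. The series (4) converges uniformly on the compact set $K_r$. Therefore the integral term in (3.3) is $\chi u_z(t)$.

Finally, let $G$ be a tail of the series (4). The corresponding tail of (2.1) has norm

$$\Big\|\frac1{2\pi}\int_{K_r}e^{-it\lambda}G(\lambda)f\,d\lambda\Big\|_{\mathcal D^q}\le(c+re^{rt})\,\sup_{K_r}\|G\|\;\|f\|_{\mathcal D^p}.$$

This proves uniform convergence with the factor $e^{-rt}$. The left side does not depend on $r$. Letting $r\to0$ bounds it by $c\sup_{0<|\lambda|\le c}\|G(\lambda)\|\,\|f\|_{\mathcal D^p}$ for all $t\ge0$, which proves the last assertion. $\qquad\blacksquare$

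**Remark 1.** By (3.4) and the Riemann–Lebesgue lemma, the remainder is in fact $o(e^{-ct})\|f\|_{\mathcal D^p}$ as $t\to\infty$.

**Remark 2.** Suppose (4) is assumed only in the interior of $Q$. Fix any $\delta\in(0,c)$. In Step 2, use the half-lines $\{\sigma-ic:|\sigma|\ge\delta\}$ joined by $\gamma(\delta,c)$, which is a compact subset of that interior. The same proof then gives the expansion with the limit in (2.1) omitted, and with remainder at most $C_\delta e^{-ct}\|f\|_{\mathcal D^p}$.

## 4. Why (a), (b) and (c) are needed

In the first two examples, let $\mathcal H=\mathbb C\oplus L^2(\mathbb R_\xi)$ and $P=0\oplus\xi^2$. Let $\chi$ be the projection onto $\mathbb C$, and take $f=(1,0)$ and $p=q=0$. Then $F(\lambda)=-\lambda^{-2}\chi$ and $\chi u(t)=tf$. Hypotheses (1)–(3) hold for every $c_0$.

**(a) The series (2.1) need not converge uniformly on $[0,\infty)$.** The expansion

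$$F(\lambda)=-\chi\sum_{k\ge0}\frac{(-2)^k}{k!}\log^k\lambda$$

satisfies (4). Each $\log^k\lambda$ is integrable at $0$, so letting $r\to0$ in $K_r$ shows that each term of (2.1) is bounded in $t$. By the theorem, the sum is $tf+O(e^{-ct})$. This is unbounded, so the convergence is not uniform.

**(b) Without the edges in (4), the series (2.1) can diverge.** Put

$$c=e^{-3\pi},\quad c_0=2c,\quad \nu=\frac4{15\pi},\quad \lambda_0=ce^{3\pi i/2},\quad \phi(\lambda)=\frac{\lambda^\nu\log\lambda}{\lambda_0^\nu\log\lambda_0}.$$

For $\lambda\in Q$ write $\log\lambda=x+iy$. Then $x<-3\pi/4$, and

$$|\lambda^\nu\log\lambda|^2\le e^{2\nu x}\Big(x^2+\frac{9\pi^2}4\Big),$$

with equality only when $y=3\pi/2$. The right side has derivative $2\nu e^{2\nu x}(x+3\pi)(x+3\pi/4)$, so its maximum on $x<-3\pi/4$ is attained only at $x=-3\pi$. Thus $|\phi|<1$ on $Q\setminus\{\lambda_0\}$.

To the one-term expansion $-\lambda^{-2}\chi$, add the terms $n\phi^n\chi$ and $-n\phi^n\chi$ for all $n\ge1$. The resulting expansion satisfies (4) in the interior of $Q$. If distinct exponents $\nu_j$ are wanted, multiply each term $-n\phi^n\chi$ by

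$$1=\lambda^{\nu/2}\sum_{m\ge0}\frac{(-\nu/2)^m}{m!}\log^m\lambda .$$

The circle $K_c$ starts at $\lambda_0$, and $\phi'$ does not vanish on it. Integration by parts and dominated convergence give

$$(n+1)\int_{K_c}\phi^n\,d\lambda=\Big[\frac{\phi^{n+1}}{\phi'}\Big]_{\lambda_0}^{ce^{-\pi i/2}}+\int_{K_c}\frac{\phi^{n+1}\phi''}{(\phi')^2}\,d\lambda\longrightarrow-\frac1{\phi'(\lambda_0)}\ne0 .$$

So at $t=0$ the terms of (2.1) do not tend to zero.

**(c) With integrability only over $\sigma\ge1$, the remainder need not be $O(e^{-ct})$.** Take an even $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and set

$$v_n(t)=e^{-4n}e^{ie^{3n}(t-n)}\psi\big(e^{2n}(t-n)\big),\qquad v(t)=t\psi(t)+\sum_{n\ge1}\big(v_n(t)-v_n(-t)\big).$$

With the convention $\hat g(\lambda)=\int e^{it\lambda}g(t)\,dt$, we have

$$\hat v_n(\lambda)=e^{-6n}e^{in\lambda}\hat\psi(e^{-2n}\lambda+e^n),\qquad\int_{\mathbb R}|\xi\,\hat v_n(\xi)|\,d\xi=O(e^{-n}).$$

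Hence the even function $v'$ equals $\int\cos(t\xi)w(\xi)\,d\xi$ for some $w\in L^1(\mathbb R)$, and $\int w=v'(0)=1$.

Write $w=f\bar h$ with $f,h\in\mathcal H=L^2(\mathbb R)$. Take $P=\xi^2$, $\chi=\langle\cdot,h\rangle f$ and $p=q=0$. Then $\chi f=f$, $\chi u(t)=v(t)f$ and $F=m\chi$, where for $\operatorname{Im}\lambda>0$

$$m(\lambda)=\int_0^\infty e^{it\lambda}v(t)\,dt=\int_0^1e^{it\lambda}t\psi(t)\,dt+\sum_{n\ge1}\hat v_n(\lambda).$$

Let $a>0$ and $\lambda=\sigma+is$ with $s\ge-a$. Integration by parts shows that the first term on the right is $O(|\lambda|^{-2})$, and that for every $N$,

$$|\hat v_n(\lambda)|\le C_{N,a}\,e^{(a-6)n}\big(1+|e^{-2n}\sigma+e^n|\big)^{-N}.$$

Taking $N>a$, with $a$ arbitrary, shows that $m$ is entire.

Now take $a=c_0=5$ and $N=3$. The series converges uniformly for $s\ge-5$, so $m\to0$ uniformly there as $|\sigma|\to\infty$. Also $\int_1^\infty|\hat v_n(\sigma+is)|\,d\sigma=O(e^{-n})$, so $m$ is integrable over $\sigma\ge1$.

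Thus (1), (2) and the one-sided form of (3) hold, and the Taylor series of $m$ gives (4). Here $u_d=0$ and $\chi u_z=0$. But $v(n)=e^{-4n}$, so the remainder is not $O(e^{-ct})$ when $4<c<5$.
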